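\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\qdim}{qdim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\LCD}{L_{\mathcal C\times\mathcal D}}

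\begin{document}

\title{Modular data and fusion rules of the VOA $V_L^G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a positive definite even lattice and $G$ a finite group of automorphisms of $V_L$. We give an explicit finite formula for the $S$-matrix of $V_L^G$, and hence for all its fusion rules. The main step is to compute the modular transformation of the twisted trace functions for an arbitrary pair of commuting automorphisms. As an application, we evaluate the fusion rules for every isometry of odd prime order in terms of Dedekind sums and Gauss sums.
\end{abstract}
\maketitle

\section{Introduction}

The twisted modules of a lattice vertex operator algebra (VOA) $V_L$ were constructed by Lepowsky \cite{Le} and Dong and Lepowsky \cite{DL}, and classified by Bakalov and Kac \cite{BK}. The fusion rules of the orbifolds $V_L^G$ have so far been found one family at a time. Abe, Dong and Li \cite{ADL} treated the isometry $-1$ and Elsinger \cite{El} treated isometries of order two; the corresponding tensor categories are studied in \cite{GLM}. Chen and Lam \cite{CL} determined the quantum dimensions and fusion rules for a fixed point free isometry of order three of the lattices $\LCD$, which are glued from copies of $\sqrt2A_2$ by an $\mathbb F_4$-code $\mathcal C$ and a ternary code $\mathcal D$. Other known cases include $3$-permutation orbifolds \cite{DXY}, cyclic orbifolds whose irreducible modules are all simple currents \cite{EMS,La}, and various examples of rank one.

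For an isometry of prime order, Bakalov, Elsinger, Kac and Todorov \cite{BEKT} computed the irreducible characters, their modular transformations and the quantum dimensions. Characters are usually linearly dependent, so their transformation laws alone do not determine the $S$-matrix. There are also general results which express the $S$-matrix of an orbifold \cite{DRX2}, or the fusion rules of twisted modules \cite{DLin,JS}, through the \emph{twisted $S$-matrices} of Dong, Li and Mason \cite{DLM}. These take the twisted $S$-matrices as input.

In this article we compute the twisted $S$-matrix of $V_L$ for every positive definite even lattice $L$ and every commuting pair $g,h$ of automorphisms of finite order (Theorem \ref{thm:main}). The automorphisms may have fixed vectors, need not be standard lifts, and need not generate a cyclic group. Each entry is a finite sum of traces on representations of finite Heisenberg groups, weighted by a quadratic form made from the Cayley transforms of $g$ and $h$. This gives the $S$-matrix and the fusion rules of $V_L^G$ for every finite group $G$ (Theorems \ref{thm:orb} and \ref{thm:fusion}). For nonsolvable $G$, the last step uses the regularity of $V_L^G$ proved in the recent preprint \cite{Ri}; Theorem \ref{thm:main} is independent of it.

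The method is to insert the vectors $e^\alpha$ into the traces. The resulting functions are products of Siegel functions and theta functions, and they separate the twisted modules. For the isometry $-1$, such traces were computed by Dong and Mason \cite{DM}; see also \cite{Am}.

For general $G$ we leave the fusion coefficients as finite sums. As an application, we evaluate them when $G$ comes from an isometry of odd prime order of an arbitrary $L$ (Theorem \ref{thm:prime}). The fusion rules of \cite{CL} are the case of order three and $L=\LCD$.

Section 2 recalls the twisted modules of $V_L$ and the orbifold theory that we need. The trace functions are computed in Section 3, and the $S$-matrix and quantum dimensions in Section 4. Section 5 treats the fusion rules.

\section{Preliminaries and basic properties}

\paragraph{\textbf{The VOA $V_L$ and its automorphisms}}
Fix a positive definite even lattice $L$, and put $V=V_L$, $\h=\mathbb R\otimes L$ and $A=L^*/L$. We write $\ee(x)=\exp(2\pi ix)$ and $q=\ee(\tau)$. The covolume of a lattice in its span is denoted by $\vol$, with $\vol(0)=1$. The functions $\saw{x}$ and $B_2(x)$ have period one, with $\saw{0}=0$, $\saw{x}=x-\frac12$ for $0<x<1$, and $B_2(x)=x^2-x+\frac16$ for $0\le x<1$.

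Let $\hat L=\{ce^\alpha\mid c\in\C^\times,\alpha\in L\}$ be the usual central extension of $L$, with commutator $(-1)^{\ip\alpha\beta}$. The symbol $\ha$ denotes any element over $\alpha$. Let $\cN$ be the stabilizer in $\Aut(V)$ of the Cartan subalgebra $\C\otimes\h$ of $V_1$. It acts on $\hat L$, and on $L$ by isometries.

\begin{lem}\label{lem:conj}
Every finite abelian subgroup of $\Aut(V)$ is conjugate to a subgroup of $\cN$.
\end{lem}
\begin{proof}
Such a group stabilizes a Cartan subalgebra of the reductive Lie algebra $V_1$ by \cite{BM}. Cartan subalgebras are conjugate under the group generated by the $\exp(v_0)$, $v\in V_1$, which lies in $\Aut(V)$.
\end{proof}

For a finite group $\Gamma\subset\cN$, let $\pi_\Gamma$ be the orthogonal projection onto the fixed space $\h^\Gamma$. Put $\h_\Gamma=\ker\pi_\Gamma$, $L_\Gamma=L\cap\h_\Gamma$ and $L^\Gamma=L\cap\h^\Gamma$. We abbreviate $\langle g\rangle$ to $g$ in this notation. If $g^n=1$, set
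\[
\kappa_g=\sum_{k=0}^{n-1}\saw{k/n}\,g^k .
\]
This skew operator vanishes on $\h^g$ and equals $\frac12(g+1)(g-1)^{-1}$ on $\h_g$. In particular,
\begin{equation}\label{eq:kappa}
\kappa_g(1-g)=\pi_g-\tfrac12(1+g).
\end{equation}

\paragraph{\textbf{Twisted modules}}
We use the convention $Y_M(gv,z)=Y_M(v,e^{2\pi i}z)$ for $g$-twisted modules. Thus $\ee(L(0))$ implements $g$ on $M$, and the mode $\alpha(r)$ depends on the component of $\alpha$ on which $g=\ee(-r)$. Let $F_g$ be the Fock space of these modes. Put $\rho_g=\frac14\sum_j s_j(1-s_j)$, where the $\ee(s_j)$, $0\le s_j<1$, are the eigenvalues of $g$ on $\h$.

\begin{prop}[\cite{Le,DL,BK,Li}]\label{prop:tw}
Let $g\in\cN$ and $g^n=1$. Then $V$ is $g$-rational. An irreducible $g$-twisted module has the form $M=F_g\otimes\Omega_M$, where $\Omega_M=\bigoplus_{\xi\in\h^g}\Omega_M(\xi)$. On $\Omega_M(\xi)$ we have $\alpha(0)=\ip\alpha\xi$ and $L(0)=\rho_g+|\xi|^2/2$. Moreover,
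\begin{multline}\label{eq:Y}
Y_M(z^{L(0)}\ha,z)=c_g(\alpha)\exp\Big(\sum_{r>0}\frac{\alpha(-r)}{r}z^r\Big)\exp\Big(-\sum_{r>0}\frac{\alpha(r)}{r}z^{-r}\Big)\\
\times u(\ha)\,z^{\alpha(0)+|\pi_g\alpha|^2/2},
\end{multline}
where $c_g(\alpha)=n^{-|\alpha|^2/2}\prod_{k=1}^{n-1}|1-\ee(k/n)|^{\ip{g^k\alpha}{\alpha}/2}$. The invertible operators $u(\ha):\Omega_M(\xi)\to\Omega_M(\xi+\pi_g\alpha)$ satisfy $u(c\ha)=cu(\ha)$ and
\begin{align}
u(\ha)u(\hb)&=\ee\big(-\tfrac12\ip{\kappa_g\alpha}{\beta}\big)\,u(\ha\hb),\label{eq:u1}\\
u(\hb^{-1}\,g\hb)&=\ee\big(\ip\beta\xi-\tfrac18|(1-g)\beta|^2\big)\quad\text{on }\Omega_M(\xi).\label{eq:u2}
\end{align}
The map $M\mapsto\Omega_M$ is a bijection, up to isomorphism, onto the irreducible $\h^g$-graded spaces with such operators.
\end{prop}

\begin{rmk}
The relations in \cite{BK} are written for $U(\ha)=c_g(\alpha)u(\ha)$. They read
\begin{gather*}
U(\ha\hb)=n^{-\ip\alpha\beta}\prod_{k=1}^{n-1}(1-\ee(k/n))^{\ip{g^k\alpha}\beta}\,U(\ha)U(\hb),\\
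U(g\hb)=U(\hb)\,\ee\big(\beta(0)+\tfrac12|\pi_g\beta|^2\big).
\end{gather*}
The first is \eqref{eq:u1}, since $\arg(1-\ee(x))=\pi\saw{x}$. The second then becomes \eqref{eq:u2} by \eqref{eq:kappa}. That paper considers lifts of isometries with signs $\pm1$. Any $g\in\cN$ of finite order is conjugate under $\Hom(L,\C^\times)$ to such a lift times $\ee(x(0))$, with $x\in\mathbb Q\otimes L^g$. Li's $\Delta$-operator \cite{Li} supplies this factor: it keeps $u$ and translates the grading by $x$.
\end{rmk}

We call $\xi$ a \emph{charge} of $M$ if $\Omega_M(\xi)\ne0$. By \eqref{eq:u1}, $u(\ha^{-1})=u(\ha)^{-1}$. Let $L_g^*$ be the dual of $L_g$ in $\h_g$, and put $B_g=(L_g^*/L_g)^g$. For $x\in L^*$, define the \emph{shift} $M^x$ by adding $\pi_gx$ to the charges and multiplying $u(\ha)$ by $\ee(\ip{(1-g)^{-1}(1-\pi_g)\alpha}{x})$. This preserves \eqref{eq:u1} and \eqref{eq:u2}.

\begin{lem}\label{lem:basic}
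Let $\xi$ be a charge of an irreducible $g$-twisted module $M$.
\begin{enumerate}
\item The charges of $M$ form the coset $\xi+\pi_gL$. The space $\Omega_M(\xi)$ is an irreducible projective representation of $L_g$, and together with $\xi$ it determines $M$.
\item For $\alpha\in L_g$, the operator $u(\ha)$ on $\Omega_M(\xi)$ is scalar if $\alpha\in(1-g)L_g^*$ and has trace zero otherwise. Also, $(\dim\Omega_M(\xi))^2=\det(1-g|\h_g)/|B_g|$.
\item $|A^g|=|B_g|\vol(\pi_gL)^2$.
\item Shifts define a simply transitive action of $A/(1-g)A$ on the irreducible $g$-twisted modules. Those having the charge $\xi$ are permuted transitively by the characters of $L_g/(1-g)L$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is immediate from Proposition \ref{prop:tw}. For $\alpha\in L_g$ and $\beta\in L$, \eqref{eq:u1} gives
\begin{equation}\label{eq:comm}
u(\ha)u(\hb)=\ee(\ip{(1-g)^{-1}\alpha}{\beta})\,u(\hb)u(\ha).
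\end{equation}
The radical of this form on $L_g$ is $L_g\cap(1-g)L_g^*$, in which $(1-g)L_g$ has index $|B_g|$. This proves (ii).

The projection $L^*\to L_g^*$ is onto with kernel $(\pi_gL)^*$. A class $\lambda+L$ is fixed by $g$ exactly when the projection of $\lambda$ represents an element of $B_g$. Such $\lambda$ therefore form a lattice of covolume $\vol(L_g)/(|B_g|\vol(\pi_gL))$. Since $\vol(L)=\vol(L_g)\vol(\pi_gL)$, we get (iii).

By (i) and \eqref{eq:comm}, shifts by $L$ and $(1-g)L^*$ are trivial. By \eqref{eq:u2} for $\beta\in L^g$, the charges of any two modules differ by elements of $(L^g)^*=\pi_gL^*$. So after a shift they have a common charge. The two projective representations of $L_g$ then have the same cocycle and agree on $(1-g)L$, so they differ by a character of $L_g/(1-g)L$. Every such character is $\ee(\ip{(1-g)^{-1}\alpha}{x})$ for some $x\in L^*\cap\h_g$. The action is thus transitive. It is free because there are $|A^g|$ irreducible $g$-twisted modules \cite{DLM}.
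\end{proof}

\paragraph{\textbf{Modular invariance and orbifolds}}
An \emph{$h$-intertwiner} of $M$ is an invertible operator $\phi$ with $\phi Y_M(v,z)\phi^{-1}=Y_M(hv,z)$. For commuting $g,h$ of finite order, let $\Irr(g,h)$ be the set of irreducible $g$-twisted modules that have an $h$-intertwiner. The intertwiner is unique up to a scalar. Put
\[
Z_M(v,\phi,\tau)=\tr_M o(v)\,\phi\, q^{L(0)-\dim\h/24},
\]
and omit $\phi$ when it is the identity. We write $\wt[v]$ for the weight in Zhu's grading \cite{Zh}.

\begin{prop}[\cite{DLM}]\label{prop:DLM}
Let $\phi$ be an $h$-intertwiner of $M\in\Irr(g,h)$, and choose a $g$-intertwiner $\psi$ of each $P\in\Irr(h,g)$. There are constants $S(M,\phi;P,\psi)$ such that, for all homogeneous $v\in V$,
\begin{equation}\label{eq:DLM}
Z_M(v,\phi,-1/\tau)=\tau^{\wt[v]}\sum_{P\in\Irr(h,g)}S(M,\phi;P,\psi)\,Z_P(v,\psi^{-1},\tau).
\end{equation}
\end{prop}

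For $g=h=1$ the functions $Z_M$ are linearly independent \cite{Zh}, and the classical theta transformation gives
\begin{equation}\label{eq:S0}
S(V_{\lambda+L},1;V_{\mu+L},1)=|A|^{-1/2}\ee(-\ip\lambda\mu).
\end{equation}

Let $G\subset\Aut(V)$ be finite. For an irreducible $g$-twisted module $M$ with $g\in G$, let $G_M\subset C_G(g)$ be its stabilizer. The intertwiners for the elements of $G_M$ form a central extension of $G_M$ by $\C^\times$. Write $M=\bigoplus_\chi W_\chi\otimes M_\chi$, where $\chi$ runs over the irreducible characters of this extension in which $\C^\times$ acts by scalar multiplication, and $W_\chi$ affords $\chi$.

\begin{prop}\label{prop:orb}
\begin{enumerate}
\item $V^G$ is simple, rational, $C_2$-cofinite, self-dual and of CFT type (\cite{Mi,CM} for solvable $G$, and \cite{Mc,Ri} in general).
\item The $M_\chi$ are irreducible, and every irreducible $V^G$-module is one of them. Two are isomorphic exactly when the pairs $(M,\chi)$ are conjugate under $G$ \cite{DRX1}.
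\item The $S$-matrix of $V^G$ is symmetric and unitary, and $S_{X',W}=\overline{S_{X,W}}$. The maps $\sigma_W(X)=S_{X,W}/S_{V^G,W}$, for $W$ irreducible, are all the characters of the fusion ring \cite{Hu,DLN}. Moreover, $\qdim X=\sigma_{V^G}(X)$ \cite{DJX}.
\end{enumerate}
\end{prop}

Some of these references require that all irreducible twisted modules other than $V$ have positive conformal weight. This follows from Proposition \ref{prop:tw}: a vector of weight zero forces $g=1$ on $L$ and $\xi=0$, and then $g=1$ on $\hat L$ by \eqref{eq:u2}.

\section{Trace functions of twisted $V_L$-modules}

\paragraph{\textbf{Siegel functions}}
For $s,t\in\mathbb R/\Z$, define
\begin{align*}
\Psi_{s,t}(\tau)&=\sum_{0<r\in s+\Z}\ \sum_{m\ge1}\frac{\ee(mt)q^{mr}}{m},\\
\Lambda_{s,t}(\tau)&=\pi iB_2(s)\tau-\Psi_{s,t}(\tau)-\Psi_{-s,-t}(\tau)+\delta_{s,t},
\end{align*}
where $\delta_{s,t}=\log|1-\ee(t)|$ if $s=0\neq t$, and $\delta_{s,t}=0$ otherwise. Note that $\Lambda_{s,t}=\Lambda_{-s,-t}$. The next lemma is classical (cf.\ \cite{Si}). We include a proof because the exact constant matters.

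\begin{lem}\label{lem:siegel}
We have $\Lambda_{0,0}(-1/\tau)=\Lambda_{0,0}(\tau)+\log(-i\tau)$. For $(s,t)\ne(0,0)$,
\[
\Lambda_{s,t}(-1/\tau)=\Lambda_{t,-s}(\tau)-2\pi i\saw{s}\saw{t}.
\]
\end{lem}
\begin{proof}
The first formula holds because $\Lambda_{0,0}=2\log\eta$. Let $f=\vartheta_1/\eta$, where $\vartheta_1$ is Jacobi's odd theta function. Then $f(z/\tau,-1/\tau)=-i\,\ee(z^2/2\tau)f(z,\tau)$. For $0<s<1$ and real $t$, the product expansion gives
\[
\exp\Lambda_{s,t}(\tau)=-i\,q^{s^2/2}\ee(t/2)f(s\tau+t,\tau).
\]
Hence the second formula holds modulo $2\pi i\Z$ for $0<s,t<1$. Both sides are continuous there and agree at $s=t=\frac12$, $\tau=i$, so they are equal. As $s\to0^+$, we have $\Lambda_{s,t}\to\Lambda_{0,t}+\pi i\saw t$, which gives the case $s=0$. Replacing $\tau$ by $-1/\tau$ gives the case $t=0$.
\end{proof}

\paragraph{\textbf{Traces of lattice vertex operators}}
Let $g,h\in\cN$ commute, with $g^n=h^n=1$, and let $\Gamma=\langle g,h\rangle$. Choose a unitary basis $\{x_j\}$ of $\C\otimes\h_\Gamma$ with $gx_j=\ee(s_j)x_j$ and $hx_j=\ee(t_j)x_j$. Define
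\begin{gather*}
\epsilon(g,h)=\ee\Big(\tfrac12\sum_j\saw{s_j}\saw{t_j}\Big),\qquad
\Delta(g,h)=\det(1-h\,|\,\h^g\cap\h_\Gamma)>0,\\
Q(\alpha)=\tfrac12\ip{\kappa_g\kappa_h\alpha}{\alpha}-\tfrac18|\alpha|^2 .
\end{gather*}
Let $\phi$ be an $h$-intertwiner of $M\in\Irr(g,h)$. It acts as $h$ on $F_g$, maps $\Omega_M(\xi)$ to $\Omega_M(h\xi)$, and satisfies $\phi u(\ha)=u(h\ha)\phi$. For $\mu\in\h^\Gamma$ and $\alpha\in L_\Gamma$, there is exactly one $\xi\in\h^g$ with $\pi_\Gamma\xi=\mu$ and $h\xi+\pi_g\alpha=\xi$. We put
\begin{equation}\label{eq:H}
H_M(\mu,\ha,\phi)=\tr_{\Omega_M(\xi)}u(\ha)\phi,\qquad \xi=\mu+(1-h)^{-1}\pi_g\alpha .
\end{equation}
This trace is zero if $\xi$ is not a charge. For $\alpha\in L_\Gamma$, also set $m_{k,l}=\ip{g^{-k}h^l\alpha}{\alpha}$ and
\[
F_{g,h}(\alpha,\tau)=n^{-|\alpha|^2/2}\exp\Big(\frac12\sum_{k,l\bmod n}m_{k,l}\Lambda_{l/n,k/n}(\tau)-\frac12\sum_j\Lambda_{s_j,t_j}(\tau)\Big).
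\]

Let $K=nL^\Gamma$. Then $\Gamma$ fixes $V_K$ pointwise, and $V_K\otimes V_{L_\Gamma}\subset V$.

\begin{prop}\label{prop:trace}
For $v\in V_K$ and $\alpha\in L_\Gamma$,
\[
Z_M(v\otimes\ha,\phi,\tau)=\Delta(g,h)^{1/2}F_{g,h}(\alpha,\tau)\sum_{\mu\in K^*/K}H_M(\mu,\ha,\phi)\,Z_{V_{\mu+K}}(v,\tau).
\]
\end{prop}
\begin{proof}
As an untwisted $V_K$-module, $M=\bigoplus_{\mu\in K^*/K}V_{\mu+K}\otimes M_{(\mu)}$. Here $M_{(\mu)}$ is the tensor product of the twisted Fock space of $\h_\Gamma$ with $\bigoplus_{\pi_\Gamma\xi=\mu}\Omega_M(\xi)$. Both $\phi$ and the vertex operator of $\ha$ commute with $V_K$. So it suffices to compute the trace on $M_{(\mu)}$. Only the constant term of \eqref{eq:Y} contributes to the diagonal, so we may use \eqref{eq:Y} with $z=1$.

The second factor of $M_{(\mu)}$ contributes only through the charge $\xi$ in \eqref{eq:H}. It gives $q^{|\xi-\mu|^2/2}H_M(\mu,\ha,\phi)$.

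For one oscillator with $[b,b^\dagger]=1$, we have
\[
\tr\, e^{xb^\dagger}e^{yb}w^{b^\dagger b}=\frac1{1-w}\exp\frac{xyw}{1-w}.
\]
Write $\alpha=\sum\alpha_jx_j$. The oscillator $x_j(-r)$, for $0<r\in s_j+\Z$, has $w=\ee(t_j)q^r$ and $xy=-|\alpha_j|^2/r$. Hence the Fock space contributes
\[
c_g(\alpha)\,q^{\rho_g-\dim\h_\Gamma/24}\exp\sum_j\big(\Psi_{s_j,t_j}-|\alpha_j|^2\Phi_{s_j,t_j}\big),
\]
where $\Phi_{s,t}=\sum_{0<r\in s+\Z}\sum_{m\ge1}\ee(mt)q^{mr}/r$.

The multiset $\{(s_j,t_j)\}$ is stable under negation, and $\rho_g-\dim\h_\Gamma/24=-\frac14\sum_jB_2(s_j)$. Therefore
\[
q^{\rho_g-\dim\h_\Gamma/24}\exp\sum_j\Psi_{s_j,t_j}=\Delta(g,h)^{1/2}\exp\Big(-\frac12\sum_j\Lambda_{s_j,t_j}\Big).
\]
For $s,t\in\frac1n\Z$, summing first over $k$ shows that
\[
\Phi_{s,t}=\sum_{k,l\bmod n}\ee(lt-ks)\Psi_{l/n,k/n}.
\]
Since $m_{k,l}=\sum_j|\alpha_j|^2\ee(lt_j-ks_j)=m_{-k,-l}$, we obtain
\[
-\sum_j|\alpha_j|^2\Phi_{s_j,t_j}=\frac12\sum_{k,l}m_{k,l}\big(\Lambda_{l/n,k/n}-\pi i\tau B_2(l/n)-\delta_{l/n,k/n}\big).
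\]
The terms with $\delta$ cancel $c_g(\alpha)$, apart from its factor $n^{-|\alpha|^2/2}$. For $t\in\frac1n\Z\setminus\Z$, the Fourier series of $B_2$ gives $n\sum_lB_2(l/n)\ee(lt)=2|1-\ee(t)|^{-2}$. Thus
\[
\sum_{k,l}m_{k,l}B_2(l/n)=2\sum_{s_j=0}\frac{|\alpha_j|^2}{|1-\ee(t_j)|^2}=2|\xi-\mu|^2 .
\]
So the terms with $B_2$ cancel $q^{|\xi-\mu|^2/2}$, and the formula follows.
\end{proof}

\begin{lem}\label{lem:F}
$F_{g,h}(\alpha,-1/\tau)=\tau^{|\alpha|^2/2}\,\epsilon(g,h)\,\ee(Q(\alpha))\,F_{h,g^{-1}}(\alpha,\tau)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:siegel}. The functions $\Lambda_{k/n,-l/n}$ and $\Lambda_{t_j,-s_j}$ occur with the coefficients that define $F_{h,g^{-1}}$. The term $k=l=0$ contributes $(-i\tau)^{|\alpha|^2/2}=\tau^{|\alpha|^2/2}\ee(-|\alpha|^2/8)$. The other pairs $(k,l)$ contribute the exponential of
\[
-\pi i\sum_{k,l}m_{k,l}\saw{k/n}\saw{l/n}=-\pi i\ip{\kappa_{g^{-1}}\kappa_h\alpha}{\alpha}=\pi i\ip{\kappa_g\kappa_h\alpha}{\alpha}.
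\]
No $(s_j,t_j)$ is zero, so the sum over $j$ contributes $\epsilon(g,h)$.
\end{proof}

\section{The $S$-matrix and quantum dimensions of $V_L^G$}

\paragraph{\textbf{The twisted $S$-matrix}}
Keep the notation of Section 3, and let $\psi$ be a $g$-intertwiner of $P\in\Irr(h,g)$. The subgroup
\[
I=(1-g)L_\Gamma+(1-h)L_\Gamma
\]
has finite index in $L_\Gamma$. For $\mu,\nu\in\h^\Gamma$ and $\alpha\in L_\Gamma$, put
\[
\Theta(\mu,\nu,\alpha)=\ee\big(Q(\alpha)-\ip\mu\nu\big)\,H_M(\mu,\ha,\phi)\,H_P(\nu,\ha^{-1},\psi).
\]
This does not depend on the lift $\ha$. The last trace is taken on $\Omega_P(\xi')$, where
\begin{equation}\label{eq:xi}
\xi'=\nu+(g-1)^{-1}\pi_h\alpha .
\end{equation}

\begin{lem}\label{lem:per}
For $\beta\in L$,
\[
\Theta(\mu+\pi_\Gamma\beta,\nu,\alpha+(1-h)\beta)=\Theta(\mu,\nu,\alpha)=\Theta(\mu,\nu-\pi_\Gamma\beta,\alpha+(1-g)\beta).
\]
In particular, $\Theta$ depends on $\alpha$ only modulo $I$.
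\end{lem}
\begin{proof}
Exchanging $(M,g,\phi,\mu,\ha)$ with $(P,h,\psi,\nu,\ha^{-1})$ preserves $\Theta$, so we need only prove the first equality. Put $\gamma=(1-h)\beta$ and $\ha_1=\hb\ha(h\hb)^{-1}$. On $\Omega_M$, \eqref{eq:u1} gives $u(\ha_1)\phi=\ee(E_1)\,u(\hb)u(\ha)\phi\, u(\hb)^{-1}$, where
\[
E_1=\tfrac12\ip{\kappa_g(1+h)\beta}{\alpha}-\tfrac12\ip{\kappa_g\beta}{h\beta}.
\]
Hence $H_M(\mu+\pi_\Gamma\beta,\ha_1,\phi)=\ee(E_1)H_M(\mu,\ha,\phi)$.

For $P$, write $\ha_1=(-1)^{\ip\alpha\beta}\ha\cdot\hb(h\hb)^{-1}$. The charge $\xi'$ is unchanged. By \eqref{eq:u1} and \eqref{eq:u2}, we have $u(\ha_1)=\ee(-E_2)u(\ha)$ on $\Omega_P(\xi')$, where
\[
E_2\equiv-\tfrac12\ip\alpha\beta-\tfrac12\ip{\kappa_h\alpha}{\gamma}+\ip\beta{\xi'}+\tfrac18|\gamma|^2\pmod\Z .
\]
Now $\kappa_h\gamma=\pi_h\beta-\beta+\frac12\gamma$ by \eqref{eq:kappa}, and $\xi'+\frac12\pi_h\alpha=\nu+\kappa_g\pi_h\alpha$. So we may take
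\[
E_2=\tfrac14\ip\alpha\gamma+\tfrac18|\gamma|^2+\ip\beta\nu+\ip{\beta}{\kappa_g\pi_h\alpha},
\]
and $H_P(\nu,\ha_1^{-1},\psi)=\ee(E_2)H_P(\nu,\ha^{-1},\psi)$. Finally, \eqref{eq:kappa} and the skewness of $\kappa_g$ give
\begin{align*}
\ip{\kappa_g\kappa_h\gamma}{\alpha}&=-\ip\beta{\kappa_g\pi_h\alpha}-\tfrac12\ip{\kappa_g(1+h)\beta}{\alpha},\\
\ip{\kappa_g\kappa_h\gamma}{\gamma}&=\ip{\kappa_g\beta}{h\beta}.
\end{align*}
Thus $Q(\alpha+\gamma)-Q(\alpha)+E_1+E_2=\ip\beta\nu=\ip{\pi_\Gamma\beta}{\nu}$, as required.
\end{proof}

\begin{lem}\label{lem:orth}
Let $\nu$ be the image under $\pi_\Gamma$ of a charge of $P$, and let $\psi_1$ be a $g$-intertwiner of $P_1\in\Irr(h,g)$. Assume $\psi_1=\psi$ if $P_1=P$. Then
\[
H_{P_1}(\nu,\ha,\psi_1^{-1})\,H_P(\nu,\ha^{-1},\psi)
\]
is a function on $L_\Gamma/I$. Its mean is $\Delta(h,g)^{-1}$ if $P_1=P$, and zero otherwise.
\end{lem}
\begin{proof}
The product is $\tr X_1\cdot\tr X^{-1}$, where $X=\psi^{-1}u(\ha)$ acts on $\Omega_P(\xi')$ and $X_1=\psi_1^{-1}u(\ha)$ acts on $\Omega_{P_1}(\xi')$. Let $\beta\in L_\Gamma$. Replacing $\ha$ by $\hb\ha(h\hb)^{-1}$ multiplies $X$ and $X_1$ by the same scalar, as in the previous proof. Replacing it by $(g\hb)\ha\hb^{-1}$ conjugates both by $u(\hb)$ and multiplies them by the same scalar. This proves the first assertion.

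The charges of $P$ lying over $\nu$ form a coset $\xi_0+\pi_hL_\Gamma$. It contains $g\xi_0$, since $P$ has a $g$-intertwiner. By \eqref{eq:xi}, $\xi'$ is a charge exactly when
\[
\pi_h\alpha\in(g-1)\xi_0+(g-1)\pi_hL_\Gamma .
\]
This holds for a proportion $1/\Delta(h,g)$ of all $\alpha\in L_\Gamma$.

Fix such a value of $\pi_h\alpha$. Then $\alpha$ runs over a coset of $L_h$. By \eqref{eq:u1} and \eqref{eq:u2}, the operators $f\mapsto u(\hat\gamma)fu(\hat\gamma)^{-1}$ define a representation of the finite group $L_h/(1-h)L_h$ on $\Hom(\Omega_P(\xi'),\Omega_{P_1}(\xi'))$. Let $\Pi$ be the projection onto its invariants. The mean over the coset is the trace of $f\mapsto X_1\Pi(f)X^{-1}$, where $X$ and $X_1$ are taken at one point of the coset. By Lemma \ref{lem:basic}(i) and Schur's lemma, this trace is $1$ if $P_1=P$ and $0$ otherwise.
\end{proof}

We can now prove the main result. By Lemma \ref{lem:conj}, it applies to every commuting pair of automorphisms of finite order after conjugation.

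\begin{thm}\label{thm:main}
Let $g,h\in\cN$ be commuting elements of finite order, and let $\Gamma=\langle g,h\rangle$. Let $M\in\Irr(g,h)$ and $P\in\Irr(h,g)$ have intertwiners $\phi$ and $\psi$. Let $\mu$ and $\nu$ be the images under $\pi_\Gamma$ of any charges of $M$ and $P$. Then
\begin{multline*}
S(M,\phi;P,\psi)=\frac{\epsilon(g,h)\sqrt{\Delta(g,h)\Delta(h,g)}}{\vol(\pi_\Gamma L)\,|L_\Gamma/I|}\;\ee(-\ip\mu\nu)\\
\times\sum_{\alpha\in L_\Gamma/I}\ee\big(\tfrac12\ip{\kappa_g\kappa_h\alpha}{\alpha}-\tfrac18|\alpha|^2\big)\,H_M(\mu,\ha,\phi)\,H_P(\nu,\ha^{-1},\psi).
\end{multline*}
In particular, $S(M,\phi;P,\psi)=S(P,\psi;M,\phi)$.
\end{thm}
\begin{proof}
Insert $v\otimes\ha$ into \eqref{eq:DLM}, with $v\in V_K$ and $\alpha\in L_\Gamma$. Since $\ha$ is primary, this vector has weight $\wt[v]+|\alpha|^2/2$. Evaluate both sides by Proposition \ref{prop:trace}. On the left, apply Lemma \ref{lem:F} and the formula \eqref{eq:S0} for $V_K$. The function $F_{h,g^{-1}}$ has no zeros, and the $Z_{V_{\nu+K}}$ are linearly independent. Since $\Delta(h,g^{-1})=\Delta(h,g)$, comparing coefficients gives
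\begin{multline*}
\Delta(h,g)^{1/2}\sum_{P_1}S(M,\phi;P_1,\psi_1)H_{P_1}(\nu,\ha,\psi_1^{-1})\\
=\frac{\epsilon(g,h)\Delta(g,h)^{1/2}}{\vol(K)}\sum_{\mu_1\in K^*/K}\ee\big(Q(\alpha)-\ip{\mu_1}\nu\big)H_M(\mu_1,\ha,\phi).
\end{multline*}
Multiply by $H_P(\nu,\ha^{-1},\psi)$ and take the mean over $L_\Gamma/I$. By Lemma \ref{lem:orth}, the left side becomes $\Delta(h,g)^{-1/2}S(M,\phi;P,\psi)$. On the right, only $\mu_1\in\mu+\pi_\Gamma L$ contribute. There are $\vol(K)/\vol(\pi_\Gamma L)$ such classes modulo $K$. By Lemma \ref{lem:per}, the mean of $\Theta(\mu_1,\nu,\cdot)$ is the same for each of them. This proves the formula.
\end{proof}

\begin{cor}\label{cor:untw}
Let $P$ be an irreducible $h$-twisted module with a charge $\nu$. Let $\lambda+L\in A^h$, and let $\phi$ be an $h$-intertwiner of $V_{\lambda+L}$. Put $\alpha=(1-h)\lambda$, and choose $\ha$ so that $u(\ha)\phi$ fixes $e^\lambda$. Then $u(\ha)$ is a scalar $\omega$ on $\Omega_P(\nu)$, and
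\[
S(V_{\lambda+L},\phi;P,1)=|A^h|^{-1/2}\,\ee\big(-\ip\lambda\nu-\tfrac18|\alpha|^2\big)\,\omega^{-1}.
\]
In particular, $S(V,h;P,1)=|A^h|^{-1/2}$.
\end{cor}
\begin{proof}
Take $g=1$ and $\mu=\pi_h\lambda$ in Theorem \ref{thm:main}. Then $|L_\Gamma/I|=\Delta(1,h)=\det(1-h|\h_h)$ and $\Delta(h,1)=1$. Only the class of $(1-h)\lambda$ contributes to the sum. Now apply Lemma \ref{lem:basic}(ii) and (iii).
\end{proof}

\paragraph{\textbf{The $S$-matrix of $V_L^G$}}
The passage from the twisted $S$-matrices to that of the orbifold is due to Dong, Ren and Xu \cite{DRX2}. We repeat the short argument in our notation.

\begin{thm}\label{thm:orb}
Let $G\subset\Aut(V_L)$ be any finite group. Let $X=M_\chi$, with $M$ a $g$-twisted module, and let $W$ be an irreducible $V_L^G$-module. Then
\begin{equation}\label{eq:Sorb}
S_{X,W}=\frac1{|G_M|}\sum_{(P,\chi_1)}\chi(\phi^{-1})\,\chi_1(\psi^{-1})\,S(M,\phi;P,\psi),
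\end{equation}
with $S(M,\phi;P,\psi)$ given by Theorem \ref{thm:main}. The sum is over the pairs with $P_{\chi_1}\cong W$ such that $P$ is $h$-twisted for some $h\in G_M$ and $g\in G_P$. In each term, $\phi$ is any $h$-intertwiner of $M$ and $\psi$ is any $g$-intertwiner of $P$. Moreover,
\[
S_{V^G,X}=\frac{\chi(1)}{|G_M|\sqrt{|A^g|}},\qquad \qdim X=[G:G_M]\,\chi(1)\sqrt{|A|/|A^g|}.
\]
\end{thm}
\begin{proof}
For $v\in V^G$, we have $Z_M(v,\phi,\tau)=\sum_\chi\chi(\phi)Z_{M_\chi}(v,\tau)$. By the orthogonality of projective characters,
\[
Z_X(v,\tau)=\frac1{|G_M|}\sum_{h\in G_M}\chi(\phi_h^{-1})Z_M(v,\phi_h,\tau),
\]
where $\phi_h$ is an $h$-intertwiner. Apply \eqref{eq:DLM}, expand each $Z_P(v,\psi^{-1},\tau)$ in the $Z_{P_{\chi_1}}$, and compare coefficients. This gives \eqref{eq:Sorb}. In the sum for $S_{V^G,X}$ there are $[G:G_M]$ terms, each equal to $\chi(1)|A^g|^{-1/2}$ by Corollary \ref{cor:untw}. The last two formulas follow.
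\end{proof}

The quantum dimensions agree with those obtained from \cite{DRX1,La}. The $T$-matrix is immediate: $\ee(L(0))$ is the $g$-intertwiner of $M$ that equals $\ee(\rho_g+|\xi|^2/2)$ on $\Omega_M(\xi)$, and it acts on $M_\chi$ as $\chi(\ee(L(0)))/\chi(1)$.

\section{Fusion rules}

Combining Theorem \ref{thm:orb} with the Verlinde formula, in the form of Proposition \ref{prop:orb}(iii), gives the general answer.

\begin{thm}\label{thm:fusion}
For every finite $G\subset\Aut(V_L)$ and all irreducible $V_L^G$-modules $X,Y,Z$,
\[
N_{X,Y}^Z=\sum_{W}\frac{|G_P|\sqrt{|A^h|}}{\chi(1)}\,S_{X,W}\,S_{Y,W}\,\overline{S_{Z,W}}.
\]
Here $W=P_\chi$, with $P$ an $h$-twisted module, runs over the irreducible $V_L^G$-modules up to isomorphism. The entries of $S$ are given by \eqref{eq:Sorb} and Theorem \ref{thm:main}.
\end{thm}

\paragraph{\textbf{Isometries of odd prime order}}
Now let $g$ be an isometry of $L$ of odd prime order $p$, possibly with fixed vectors. Lift it to an automorphism $g$ of order $p$ of the group $\{\pm e^\alpha\}$, and let $G=\langle g\rangle$. The lift fixes $e^\alpha$ for $\alpha\in L^g$. It commutes with the standard lift $\theta$ of $-1$. Put
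\[
\zeta=\ee(1/p),\qquad m=\frac{\dim\h_g}{p-1},\qquad d=\sqrt{|A|/|A^g|},\qquad B=B_g .
\]
Write $x=x^0+x^1$ with $x^0\in\h^g$ and $x^1\in\h_g$. The letters $a,b,c,k$ denote nonzero elements of $\Z_p=\Z/p\Z$, and $\bar a$ is the inverse of $a$.

The ring $\Z[g]$ acts on $\h_g$ as $\Z[\zeta]$, so $pB=0$. Hence $\qq(\beta)=|\beta|^2/2$ and $\ip\beta x$, for $\beta\in B$ and $x\in L^*$, are well defined in $\frac1p\Z/\Z$. If $\lambda+L\in A^g$, then $\lambda^1$ represents an element of $B$. In terms of the Dedekind sum $\mathsf s(k)=\sum_{t\bmod p}\saw{t/p}\saw{kt/p}$, we have
\[
\epsilon(g^a,g^k)=\ee\big(\tfrac m2\,\mathsf s(\bar ak)\big).
\]

By \eqref{eq:u2}, the charges of $g^a$-twisted modules lie in $(L^g)^*=\pi_gL^*$. By Lemma \ref{lem:basic}(iv), the number of irreducible ones having the charge $0$ is a power of $p$. So one of them, say $T_0^a$, is stable under $\theta$. Let $T^a_x$ be its shift by $x\in L^*$.

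A suitable power of $\ee(L(0)-\rho_g-|x^0|^2/2)$ is a $g$-intertwiner $\phi$ of $T^a_x$ which is the identity on $\Omega(x^0)$. It satisfies $\phi^p=1$. Let $T^a_x[j]$ be its eigenspace for $\zeta^j$. This module depends only on $x$ modulo $(1-g)L^*$, and its weights lie in
\[
\frac{m(p^2-1)}{24p}+\frac{|x^0|^2}{2}+\frac{aj}{p}+\Z .
\]
The weights also determine how the labels $j$ change when $x$ is changed by an element of $L$.

For $\lambda+L\in A^g$, choose a $g$-intertwiner $\phi$ of $V_{\lambda+L}$ with $\phi^p=1$, taking $\phi=g$ on $V$. Let $V_{\lambda+L}[j]$ be its eigenspace for $\zeta^j$. The remaining irreducible $V^G$-modules are the $V_{y+L}\cong V_{gy+L}$ with $y+L\notin A^g$.

\begin{lem}\label{lem:prime}
\begin{enumerate}
\item For $x,y\in L^*$,
\[
S(T^a_x,\phi^k;T^k_y,\phi^a)=\frac{\epsilon(g^a,g^k)\,\ee(-\ip{x^0}{y^0})}{\sqrt{|A^g||B|}}\sum_{\beta\in B}\ee\big(-\bar a\bar k\,\qq(\beta)+\ip\beta{\bar ax-\bar ky}\big).
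\]
\item The intertwiners of the $V_{\lambda+L}$ can be chosen so that, for all $k$ and $y$,
\[
S(V_{\lambda+L},\phi^k;T^k_y,1)=|A^g|^{-1/2}\ee(-\ip\lambda y).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Use Theorem \ref{thm:main} with $\mu=x^0$ and $\nu=y^0$. Both determinants $\Delta$ equal $1$. By Lemma \ref{lem:basic}(ii), only $\alpha=(1-g)\beta$ with $\beta\in B$ contribute. Let $\omega_a(\ha)$ be the scalar by which $u(\ha)$ acts on the charge $0$ space of $T^a_0$. Since $(1-g)/(1-g^a)\equiv\bar a$ modulo $1-g$, the two shifts contribute $\ee(\ip\beta{\bar ax-\bar ky})$. The constant factor comes from Lemma \ref{lem:basic}(ii) and (iii). It remains to identify
\[
f(\beta)=\ee(Q(\alpha))\,\omega_a(\ha)/\omega_k(\ha),
\]
which is a function on $B$ by Lemma \ref{lem:per}. By \eqref{eq:u1},
\[
\frac{f(\beta+\beta_1)}{f(\beta)f(\beta_1)}=\ee\big(\ip{(\kappa_{g^a}-\tfrac12)(\kappa_{g^k}+\tfrac12)(1-g)\beta}{(1-g)\beta_1}\big)=\ee(\ip{w\beta}{\beta_1}),
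\]
where
\[
w=\frac{g^k(1-g)(1-g^{-1})}{(1-g^a)(1-g^k)}\equiv-\bar a\bar k\pmod{1-g}.
\]
Thus $f(\beta)\ee(\bar a\bar k\,\qq(\beta))$ is a character of $B$. It is even, because $T^a_0$ and $T_0^k$ are stable under $\theta$. As $|B|$ is odd, it is trivial.

(ii) By Corollary \ref{cor:untw}, the formula holds up to a factor $c_k(\lambda)$ independent of $y$. The modules $V_{\lambda+L}[j]$ have quantum dimension $1$, so they are simple currents. Restricting the intertwining operators of $V$ shows that they form a group, which maps onto $A^g$ with kernel $\{V[j]\}$. For $W=T^k_0[0]$, the map $\sigma_W$ restricts to a character $\chi_k$ of this group. By \eqref{eq:Sorb},
\[
\chi_k(V_{\lambda+L}[j])=\zeta^{-jk}c_k(\lambda).
\]
Since $\theta$ preserves $S$ and $W$, the character $\chi_k$ is invariant under $\theta$. So $\chi_k\chi_1^{-k}$ and $\chi_1^p$ are even characters of $A^g$, and take the values $\pm1$.

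A class in $A^g$ of order prime to $p$ has a representative $\lambda\in\h^g$, obtained by averaging. For this $\lambda$, Corollary \ref{cor:untw} shows that $c_k(\lambda)$ is the eigenvalue of $\phi^k$ on $e^\lambda$, a $p$-th root of unity. Hence both characters are trivial on these classes, and therefore on $A^g$. We conclude that $c_k=c_1^k$ and $c_1^p=1$. Now replace $\phi$ by $c_1(\lambda)^{-1}\phi$.
\end{proof}

We fix these intertwiners from now on. In the next theorem, a reducible module $V_{z+L}$ stands for the sum of its $p$ constituents.

\begin{thm}\label{thm:prime}
Let $g$ be an isometry of odd prime order of a positive definite even lattice $L$. Let $x,y,\lambda,\mu\in L^*$, with $\lambda+L,\mu+L\in A^g$, and let $i,j\in\Z_p$. The fusion rules of $V_L^{\langle g\rangle}$ are as follows.
\begin{enumerate}
\item $V_{\lambda+L}[i]\times V_{\mu+L}[j]=V_{\lambda+\mu+L}[i+j]$ and $V_{\lambda+L}[i]\times V_{y+L}=V_{\lambda+y+L}$. Also, $V_{x+L}\times V_{y+L}=\sum_{t\in\Z_p}V_{x+g^ty+L}$.
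\item $V_{y+L}\times T^a_x[j]=\sum_{l\in\Z_p}T^a_{x+y}[l]$, and
\[
V_{\lambda+L}[i]\times T^a_x[j]=T^a_{\lambda+x}\big[i+j+\bar a\,p(\qq(\lambda^1)+\ip{\lambda^1}{x})\big].
\]
\item We have
\[
T^a_x[i]\times T^{-a}_y[j]=\sum_\lambda V_{\lambda+L}\big[i+j-\bar a\,p(\qq(\lambda^1)-\ip{\lambda^1}y)\big]+\sum_zV_{z+L}.
\]
Here $\lambda,z\in x+y+(1-g)L^*$. The $\lambda$ represent the fixed points, and the $z$ the other orbits, of $g$ on the image of this coset in $A$.
\item If $c=a+b\ne0$, then $T^a_x[i]\times T^b_y[j]=\sum_{l\in\Z_p}N_l\,T^c_{x+y}[l]$, where
\begin{gather*}
N_l=\frac1p\Big(d+\sum_{k=1}^{p-1}\zeta^{k(l-i-j)}\,\mathcal G_k\Big),\\
\mathcal G_k=\frac{\ee\big(\frac m2(\mathsf s(\bar ak)+\mathsf s(\bar bk)-\mathsf s(\bar ck))\big)}{\sqrt{|B|}}\sum_{\beta\in B}\ee\big(-\bar k\,abc\,\qq(\beta)+\ip\beta{bx-ay}\big).
\end{gather*}
\end{enumerate}
\end{thm}
\begin{proof}
It suffices to check each identity under every character $\sigma_W$. These are given by \eqref{eq:S0}, \eqref{eq:Sorb} and Lemma \ref{lem:prime}.

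If $W$ is a constituent of $V_{w+L}$, then
\[
\sigma_W(V_{\lambda+L}[i])=\ee(-\ip\lambda w),\qquad \sigma_W(V_{y+L})=\sum_{t\in\Z_p}\ee(-\ip{g^ty}{w}).
\]
Moreover, $\sigma_W(T^a_x[i])$ equals $d\,\zeta^{-ta}\ee(-\ip xw)$ if $W=V_{w+L}[t]$, and is zero if $w+L\notin A^g$. For these $W$, parts (i), (ii) and (iv) follow at once, since $\sum_lN_l=d$.

If $W=T^k_w[t]$, then $\sigma_W(V_{y+L})=0$ and $\sigma_W(V_{\lambda+L}[i])=\zeta^{-ik}\ee(-\ip\lambda w)$, while
\[
\sigma_W(T^a_x[i])=\frac{\zeta^{-ik-ta}\epsilon(g^a,g^k)\ee(-\ip{x^0}{w^0})}{\sqrt{|B|}}\sum_{\beta\in B}\ee\big(-\bar a\bar k\,\qq(\beta)+\ip\beta{\bar ax-\bar kw}\big).
\]
Part (i) and the first rule of (ii) are again immediate. The substitution $\beta\mapsto\beta+k\lambda^1$ shows that replacing $x$ by $x+\lambda$ multiplies $\sigma_W(T^a_x[i])$ by
\[
\ee\big(-\ip\lambda w+\bar ak(\qq(\lambda^1)+\ip{\lambda^1}{x})\big).
\]
This gives the second rule of (ii).

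For (iv), the product $\sigma_W(T^a_x[i])\sigma_W(T^b_y[j])$ is a sum over $(\beta,\beta_1)\in B^2$. Make the invertible substitution $\beta=a(\bar c\gamma+b\delta)$, $\beta_1=b(\bar c\gamma-a\delta)$. Then $\beta+\beta_1=\gamma$, and
\begin{align*}
\bar a\,\qq(\beta)+\bar b\,\qq(\beta_1)&=\bar c\,\qq(\gamma)+abc\,\qq(\delta),\\
\bar a\ip\beta x+\bar b\ip{\beta_1}y&=\bar c\ip\gamma{x+y}+\ip\delta{bx-ay}.
\end{align*}
The sum therefore factors, and the product equals $\zeta^{-(i+j)k}\mathcal G_k\,\sigma_W(T^c_{x+y}[0])$. This is the value of $\sigma_W$ on the right side of (iv), because $\sum_lN_l\zeta^{-lk}=\zeta^{-(i+j)k}\mathcal G_k$.

Finally, complex conjugation of the $\sigma_W$ shows that $T^{-a}_y[j]'=T^a_{-y}[-j]$. So the multiplicity of $Z$ in the product (iii) is the multiplicity of $T^a_x[i]$ in $Z\times T^a_{-y}[-j]$. The character $\sigma_{V[1]}$ equals $\zeta^{-b}\qdim$ on the $g^b$-twisted sector and $\qdim$ on the untwisted one, so the sectors grade the fusion ring. Hence only untwisted $Z$ occur. Their multiplicities are given by (ii) and Lemma \ref{lem:basic}(iv), which proves (iii).
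\end{proof}

\paragraph{\textbf{The lattices $\LCD$}}
Let $L=\LCD$ be the lattice of \cite{CL}, where the codes have length $\ell$, and let $g$ be its fixed point free isometry of order three. Then $m=\ell$ and $d=2^{\ell-2\dim\mathcal C}$. Also $B=\mathcal D^\perp/\mathcal D$, with $\qq(\delta)=\frac23\delta\cdot\delta$, so that $\sum_{\beta\in B}\ee(\qq(\beta))=\ee(-\ell/4)\sqrt{|B|}$.

Take $a=b=1$ and $x=y=0$. Since $\mathsf s(1)=-\mathsf s(2)=\frac1{18}$, we get
\[
\mathcal G_1=\overline{\mathcal G_2}=\ee(\ell/12-\ell/4)=(-1)^\ell\zeta^\ell .
\]
Hence the constituent of $T^2_0$ with weights in $\ell/9+\varepsilon/3+\Z$ occurs in $T^1_0[0]\times T^1_0[0]$ with multiplicity
\[
\frac13\Big(2^{\ell-2\dim\mathcal C}+(-1)^\ell\big(\zeta^{\ell-\varepsilon}+\zeta^{\varepsilon-\ell}\big)\Big).
\]
This is the formula of \cite[Section 5]{CL} for the product of two modules of the same twisted type.

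\begin{rmk}
The first rule of Theorem \ref{thm:prime}(ii) moves the twisted label by the class of $y$ in $A/(1-g)A\cong\mathcal D^\perp/\mathcal D$. This translation is omitted in Case (III) of the 2014 version of \cite{CL}, and is needed when that class is nonzero.
\end{rmk}

\begin{thebibliography}{BEKT}

\bibitem[ADL]{ADL} T. Abe, C. Dong and H. Li, \emph{Fusion rules for the vertex operator algebras $M(1)^+$ and $V_L^+$}, Comm. Math. Phys. 253 (2005).

\bibitem[Am]{Am} M. Ampagouni, \emph{1-point functions for $\Z_2$-orbifolds of lattice VOAs}, arXiv:2505.02954.

\bibitem[BEKT]{BEKT} B. Bakalov, J. Elsinger, V. G. Kac and I. Todorov, \emph{Orbifolds of lattice vertex algebras}, arXiv:2210.11936.

\bibitem[BK]{BK} B. Bakalov and V. G. Kac, \emph{Twisted modules over lattice vertex algebras}, in: Lie Theory and its Applications in Physics V, World Scientific, 2004.

\bibitem[BM]{BM} A. Borel and G. D. Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. 61 (1955).

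\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, \emph{Regularity of fixed-point vertex operator subalgebras}, arXiv:1603.05645.

\bibitem[CL]{CL} H.-Y. Chen and C. H. Lam, \emph{Quantum dimensions and fusion rules of the VOA $V^\tau_{\LCD}$}, arXiv preprint, September 2014.

\bibitem[DJX]{DJX} C. Dong, X. Jiao and F. Xu, \emph{Quantum dimensions and quantum Galois theory}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{The algebraic structure of relative twisted vertex operators}, J. Pure Appl. Algebra 110 (1996).

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized Moonshine}, Comm. Math. Phys. 214 (2000).

\bibitem[DLin]{DLin} C. Dong and X. Lin, \emph{Twisted Verlinde formula for vertex operator algebras}, arXiv:2310.15563.

\bibitem[DLN]{DLN} C. Dong, X. Lin and S.-H. Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory 9 (2015).

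\bibitem[DM]{DM} C. Dong and G. Mason, \emph{Monstrous moonshine of higher weight}, Acta Math. 185 (2000).

\bibitem[DRX1]{DRX1} C. Dong, L. Ren and F. Xu, \emph{On orbifold theory}, Adv. Math. 321 (2017).

\bibitem[DRX2]{DRX2} C. Dong, L. Ren and F. Xu, \emph{$S$-matrix in orbifold theory}, arXiv:2009.02612.

\bibitem[DXY]{DXY} C. Dong, F. Xu and N. Yu, \emph{The 3-permutation orbifold of a lattice vertex operator algebra}, arXiv:1611.05982.

\bibitem[EMS]{EMS} J. van Ekeren, S. M\"oller and N. R. Scheithauer, \emph{Construction and classification of holomorphic vertex operator algebras}, J. Reine Angew. Math. 759 (2020).

\bibitem[El]{El} J. Elsinger, \emph{Quantum dimensions and fusion products for irreducible $V_Q^\sigma$-modules with $\sigma^2=1$}, arXiv:1608.06885.

\bibitem[GLM]{GLM} C. Galindo, S. Lentner and S. M\"oller, \emph{Computing $G$-crossed extensions and orbifolds of vertex operator algebras}, arXiv:2409.16357.

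\bibitem[Hu]{Hu} Y.-Z. Huang, \emph{Vertex operator algebras and the Verlinde conjecture}, Commun. Contemp. Math. 10 (2008).

\bibitem[JS]{JS} W. Jiang and J. Sun, \emph{Twisted Verlinde formula for finite cyclic orbifolds of vertex operator algebras}, arXiv:2611.09016.

\bibitem[La]{La} C. H. Lam, \emph{Cyclic orbifolds of lattice vertex operator algebras having group like fusions}, arXiv:1805.10778.

\bibitem[Le]{Le} J. Lepowsky, \emph{Calculus of twisted vertex operators}, Proc. Nat. Acad. Sci. USA 82 (1985).

\bibitem[Li]{Li} H. Li, \emph{Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules}, Contemp. Math. 193 (1996).

\bibitem[Mc]{Mc} R. McRae, \emph{On rationality for $C_2$-cofinite vertex operator algebras}, arXiv:2108.01898.

\bibitem[Mi]{Mi} M. Miyamoto, \emph{$C_2$-cofiniteness of cyclic-orbifold models}, Comm. Math. Phys. 335 (2015).

\bibitem[Ri]{Ri} A. Riesen, \emph{Associated varieties of finite-group orbifolds}, arXiv:2611.03611.

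\bibitem[Si]{Si} C. L. Siegel, \emph{Advanced Analytic Number Theory}, Tata Institute of Fundamental Research, 1980.

\bibitem[Zh]{Zh} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}

\end{document}
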